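\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\St}{St}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Universal states without polyhedra]{The universal state of a locally finite MV-algebra,\\ without polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A state between MV-algebras is a normalised additive map. It is universal if every state with the same domain factors through it by a unique homomorphism. Kroupa and Marra proved that the universal state of a locally finite MV-algebra has semisimple codomain, and is therefore given by an extension of Choquet's affine representation. Their proof rests on the duality between finitely presented MV-algebras and rational polyhedra. We give a short proof that checks the universal property of the affine representation directly. Up to a positive factor, a real-valued state can take arbitrary non-negative values on the atoms of a finite subalgebra. Hence a relation satisfied by all real-valued states is a lattice-group identity of the real line, and such an identity holds in every Abelian lattice-group by elimination of variables. The argument also applies to finitely presented and to free MV-algebras.
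\end{abstract}

\maketitle

\section{Introduction}
This paper is about states of MV-algebras, the many-valued analogues of finitely additive probabilities introduced in \cite{Mundici95}. Kroupa and Marra \cite{KM} let states take values in arbitrary MV-algebras, following their work on Boolean domains in \cite{KM17}. They show that every MV-algebra $M$ then has a \emph{universal state} $M\to\Upsilon M$, and ask for a concrete description of it. The natural candidate regards each element of $M$ as a function on the set of real-valued states, and takes the algebra that these functions generate. This is the \emph{extended affine representation} of $M$. The main representation theorem of \cite{KM} says that, when $M$ is locally finite, $\Upsilon M$ is semisimple and the candidate is correct \cite[Theorem 6.1 and Corollary 6.2]{KM}.

The proof in \cite{KM}, which is the only one we know of, has several stages. For finite $A$, the algebra $\Upsilon A$ is presented by generators and relations, and is then computed through the duality with rational polyhedra, which includes McNaughton's theorem. A study of the dual maps shows that $\Upsilon$ preserves embeddings of finite algebras. Semisimplicity follows on passing to a directed colimit. A separate computation of the radical then identifies $\Upsilon M$ with the affine representation.

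We replace these stages by one verification: \emph{every lattice-group relation that holds for all real-valued states of $M$ holds for all states of $M$}. This is just what is needed for the affine representation to be universal, and its codomain is semisimple by construction. The verification uses no duality, no representation of free algebras, no colimits, and no classification of finite MV-algebras. It does not presuppose that universal states exist.

The tools are old. That $\R$ satisfies no more identities than an arbitrary Abelian lattice-group is a theorem of Weinberg \cite{Weinberg63}. We include a proof, through Gordan's theorem of the alternative \cite{Gordan} and Fourier--Motzkin elimination; the link between the two theorems is known, see \cite[Section 3]{CM17}. The strategy has precedents in probability logic. Fagin, Halpern, and Megiddo \cite{FHM} reduce statements about probabilities to linear inequalities over atoms, and H\'ajek, Godo, and Esteva \cite{HGE} derive the completeness of a probability logic from that of its underlying many-valued logic. Our contribution is to observe that, thanks to homogeneity, a reduction of this kind to Weinberg's theorem gives the whole of the Kroupa--Marra theorem.

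Section \ref{s:states} contains the definitions and the textbook facts we rely on. Section \ref{s:identities} proves Weinberg's theorem, and Section \ref{s:main} proves the main result, Theorem \ref{t:main}. The proof ends there. In Section \ref{s:free} we recover, for completeness, the other principal result of \cite{KM}, on free and universal states in general. We also extend Theorem \ref{t:main} to finitely presented and free algebras. No result of \cite{KM} is used in any proof.

For background see \cite{CDM, Mundici11} on MV-algebras and \cite{BKW, Goodearl} on ordered groups. Throughout, ``$\ell$-group'' means Abelian lattice-ordered group, and a \emph{unital} $\ell$-group has a distinguished strong order unit $1$.

\section{States, and the affine representation}\label{s:states}
The unit interval $\Gamma G\coloneqq\{a\in G\mid 0\leq a\leq 1\}$ of a unital $\ell$-group $G$ is an MV-algebra under $a\oplus b\coloneqq(a+b)\wedge 1$ and $\neg a\coloneqq 1-a$. We use three standard facts.
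\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Every MV-algebra $M$ is the unit interval of a unital $\ell$-group $\Xi M$, which it generates as a group. For unital $\ell$-groups $G$ and $H$, restriction is a bijection from the unital $\ell$-homomorphisms $G\to H$ onto the homomorphisms $\Gamma G\to\Gamma H$. This is Mundici's equivalence \cite[Theorem 3.9]{Mundici86}; see also \cite[Chapter 7]{CDM}.
\item\label{F2} Every non-trivial MV-algebra has a homomorphism to $[0,1]$ \cite[Section 1.2 and Theorem 3.5.1]{CDM}.
\item\label{F3} In an $\ell$-group the lattice is distributive, addition distributes over $\vee$ and $\wedge$, and negation interchanges $\vee$ and $\wedge$. If $mw\leq 0$ for an integer $m\geq 1$, then $w\leq 0$. See \cite[Chapter 1]{BKW}.
\end{enumerate}
Sums of elements of $M$ are always computed in $\Xi M$. An MV-algebra is \emph{semisimple} if it embeds in a power of $[0,1]$, and \emph{locally finite} if its finitely generated subalgebras are finite.

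\begin{definition}[States]
A \emph{state} is a function $s\colon M\to N$ between MV-algebras such that $s(1)=1$, and $s(a+b)=s(a)+s(b)$ whenever $a,b\in M$ and $a+b\leq 1$. A state $\upsilon\colon M\to\Upsilon M$ is \emph{universal} if every state $s\colon M\to N$ equals $h\upsilon$ for a unique homomorphism $h\colon\Upsilon M\to N$.
\end{definition}
These are the notions of \cite{KM}, since $a+b\leq 1$ is equivalent to $a\odot b=0$ and implies $a+b=a\oplus b$. The universal property determines $\Upsilon M$ up to isomorphism. Note that $s(0)=0$ for any state $s$. By induction, for $a,b_1,\ldots,b_n\in M$ and integers $c_i\geq 0$,
\begin{equation}\label{eq:additive}
a=\sum_{i=1}^n c_ib_i\quad\text{implies}\quad s(a)=\sum_{i=1}^n c_is(b_i).
\end{equation}

Set $G\coloneqq\Xi M$. Write $\St G$ for the set of \emph{real-valued states}, that is, order-preserving group homomorphisms $\sigma\colon G\to\R$ with $\sigma(1)=1$. Each $a\in G$ gives a function
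\[
\hat a\colon\St G\longrightarrow\R,\qquad \hat a(\sigma)\coloneqq\sigma(a).
\]
Let $\widehat G$ be the $\ell$-subgroup of $\R^{\St G}$ generated by these functions. By \ref{F1} it is already generated by the $\hat a$ with $a\in M$. These take values in $[0,1]$, so the constant function $\hat 1$ is a strong order unit of $\widehat G$. The state
\[
e_M\colon M\longrightarrow\Gamma\widehat G,\qquad a\longmapsto\hat a,
\]
is the \emph{extended affine representation} of $M$ \cite[Section 5]{KM}. Its codomain is a subalgebra of $[0,1]^{\St G}$, and so is semisimple.

\section{The identities of the real line}\label{s:identities}
A \emph{form} is a homogeneous linear polynomial with integer coefficients. A \emph{term} is built from variables using $0,+,-,\vee,\wedge$; there is no symbol for the unit. We write $|y|$ for the term $y\vee-y$.

\begin{lemma}[Gordan]\label{l:gordan}
Let $S$ be a finite set of forms in $y_1,\ldots,y_n$. Either all members of $S$ are strictly positive at some common point of $\R^n$, or the zero form is a non-empty sum of members of $S$, repetitions allowed.
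\end{lemma}
\begin{proof}
We induct on $n$. If $n=0$, then $S$ is $\emptyset$ or $\{0\}$, and the claim is clear. Let $n>0$. After multiplying the members of $S$ by positive integers, we may assume that each has one of the shapes
\[
dy_n-A,\qquad B-dy_n,\qquad C,
\]
where $d\geq 1$ is a fixed integer and $A,B,C$ are forms in $y_1,\ldots,y_{n-1}$. Let $S'$ consist of all the forms $C$ and all the differences $B-A$. Each of these is a non-empty sum of members of $S$. So if zero is a non-empty sum of members of $S'$, we are done. Otherwise, by induction, there is $p\in\R^{n-1}$ with $C(p)>0$ and $A(p)<B(p)$ for all $A,B,C$. Choose $p_n\in\R$ so that $dp_n$ is strictly above every $A(p)$ and strictly below every $B(p)$. Then all members of $S$ are strictly positive at $(p,p_n)$.
\end{proof}

\begin{lemma}[Weinberg]\label{l:weinberg}
A term $t(y_1,\ldots,y_n)$ that vanishes on $\R^n$ vanishes on $H^n$ for every $\ell$-group $H$.
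\end{lemma}
\begin{proof}
By \ref{F3} we can rewrite $t$, in all $\ell$-groups at once, as a finite join of terms $\bigwedge S$, with each $S$ a finite non-empty set of forms. Fix such an $S$. Since $\bigwedge S\leq t=0$ on $\R^n$, Lemma \ref{l:gordan} gives $L_1,\ldots,L_m\in S$ with $m\geq 1$ and $L_1+\cdots+L_m=0$. For $u\in H^n$, the element $w\coloneqq\bigwedge_{L\in S}L(u)$ satisfies $mw\leq L_1(u)+\cdots+L_m(u)=0$, so $w\leq 0$. Hence $t(u)\leq 0$. The same argument for $-t$ gives $t(u)\geq 0$.
\end{proof}

\section{The universal state of a locally finite MV-algebra}\label{s:main}
\begin{theorem}[Kroupa and Marra]\label{t:main}
Let $M$ be a locally finite MV-algebra. Then the extended affine representation $e_M$ is the universal state of $M$. In particular, $\Upsilon M$ is semisimple.
\end{theorem}
Local finiteness enters only through the following lemma.

\begin{lemma}\label{l:atoms}
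Let $M$ be locally finite, and let $a_1,\ldots,a_r\in M$. There are $b_1,\ldots,b_n\in M$, with $n\geq 0$, and homomorphisms $\chi_1,\ldots,\chi_n\colon M\to[0,1]$ such that:
\begin{enumerate}[label=\textup{(B\arabic*)}]
\item\label{B1} each $a_k$ equals $\sum_i c_{ki}b_i$ for some integers $c_{ki}\geq 0$;
\item\label{B2} $\chi_i(b_i)>0$, and $\chi_i(b_j)=0$ for $j\neq i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A$ be the finite subalgebra generated by the $a_k$, and let $b_1,\ldots,b_n$ be its atoms, that is, its minimal non-zero elements. Any non-zero $a\in A$ lies above some $b_i$, and $a-b_i=\neg(\neg a\oplus b_i)$ is a strictly smaller element of $A$. Induction gives \ref{B1}.

Fix $i$. The increasing sequence $b_i,\ b_i\oplus b_i,\ \ldots$ in $A$ stabilises at an element $c\neq 0$ with $c\oplus c=c$. This equation is equivalent to $c\wedge\neg c=0$, so it also holds for $\neg c$. Therefore $\{x\in M\mid x\leq\neg c\}$ is a proper ideal. Applying \ref{F2} to the quotient, we get a homomorphism $\chi_i\colon M\to[0,1]$ with $\chi_i(c)=1$, and hence $\chi_i(b_i)>0$. For $j\neq i$ we have $b_i\wedge b_j=0$ by minimality, so $\chi_i(b_j)=0$.
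\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $s\colon M\to N$ be a state, and set $G\coloneqq\Xi M$ and $H\coloneqq\Xi N$. We claim that, for every term $t$ and all $a_1,\ldots,a_r\in M$,
\begin{equation}\label{eq:transfer}
t(\hat a_1,\ldots,\hat a_r)=0\ \text{ in }\widehat G
\quad\text{implies}\quad
t(s(a_1),\ldots,s(a_r))=0\ \text{ in }H.
\end{equation}
Assume the left-hand equality. Take $b_i$, $\chi_i$, and $c_{ki}$ from Lemma \ref{l:atoms}, extend each $\chi_i$ to $G\to\R$ by \ref{F1}, and consider the term
\[
t'(y_1,\ldots,y_n)\coloneqq t\Bigl(\sum_i c_{1i}|y_i|,\ \ldots,\ \sum_i c_{ri}|y_i|\Bigr).
\]
Like every term, $t'$ vanishes at the origin. For non-zero $p\in\R^n$, set
\[
\phi\coloneqq\sum_i\frac{|p_i|}{\chi_i(b_i)}\,\chi_i\colon G\longrightarrow\R.
\]
This is an order-preserving group homomorphism with $\phi(1)>0$, so $\sigma\coloneqq\phi/\phi(1)$ lies in $\St G$. By \ref{B2} we have $\phi(b_i)=|p_i|$. Since multiplication by $\phi(1)$ is an automorphism of the $\ell$-group $\R$, \ref{B1} gives
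\[
t'(p)=t(\phi(a_1),\ldots,\phi(a_r))=\phi(1)\cdot t(\hat a_1,\ldots,\hat a_r)(\sigma)=0.
\]
Thus $t'$ vanishes on $\R^n$, and by Lemma \ref{l:weinberg} it vanishes on $H^n$. As $s(b_i)\geq 0$, we obtain from \eqref{eq:additive} that
\[
t(s(a_1),\ldots,s(a_r))=t'(s(b_1),\ldots,s(b_n))=0.
\]
This proves \eqref{eq:transfer}.

Every element of $\widehat G$ can be written as $t(\hat a_1,\ldots,\hat a_r)$ with $a_k\in M$. Send it to $t(s(a_1),\ldots,s(a_r))\in H$. This is well defined, by \eqref{eq:transfer} applied to the difference of two expressions for the same element. The resulting map is an $\ell$-homomorphism $\widehat G\to H$, and it is the only one that sends $\hat a$ to $s(a)$ for all $a\in M$. It is unital because $s(1)=1$. By \ref{F1}, there is therefore a unique homomorphism $h\colon\Gamma\widehat G\to N$ with $he_M=s$. So $e_M$ is universal, and $\Upsilon M\cong\Gamma\widehat G\subseteq[0,1]^{\St G}$ is semisimple.
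\end{proof}

\section{Free and universal states}\label{s:free}
We turn to arbitrary MV-algebras. Lemma \ref{l:equations} and Theorem \ref{t:free} below are Proposition 3.1, Corollary 4.1, and Theorem 4.1 of \cite{KM}. The only change of substance is that we construct $\Upsilon M$ by generators and relations, rather than from free two-sorted algebras.

\begin{lemma}\label{l:equations}
A function $s\colon M\to N$ between MV-algebras is a state if, and only if, for all $a,b\in M$,
\begin{equation}\label{eq:axioms}
s(a\oplus b)=s(a)\oplus s(b\wedge\neg a),\qquad s(\neg a)=\neg s(a),\qquad s(1)=1.
\end{equation}
\end{lemma}
\begin{proof}
A state satisfies \eqref{eq:axioms} because $a\oplus b=a+(b\wedge\neg a)$ and $1=a+\neg a$. Conversely, assume \eqref{eq:axioms}. Whenever $a+b\leq 1$ we have $b\wedge\neg a=b$, so $s(a+b)=s(a)\oplus s(b)$. In particular $s$ preserves order. Hence $s(b)\leq s(\neg a)=1-s(a)$, and $s(a)\oplus s(b)=s(a)+s(b)$.
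\end{proof}

States thus form a two-sorted variety. A morphism from $s'\colon M'\to N'$ to $s\colon M\to N$ is a pair of homomorphisms $h_1\colon M'\to M$ and $h_2\colon N'\to N$ with $h_2s'=sh_1$. Write $FI$ for the free MV-algebra on a set $I$, and $\amalg$ for the coproduct of MV-algebras.

\begin{theorem}[Kroupa and Marra]\label{t:free}
Every MV-algebra has a universal state. The free state on a pair of sets $(S_1,S_2)$ is the composite
\[
FS_1\xrightarrow{\ \upsilon\ }\Upsilon FS_1\xrightarrow{\ \mathrm{in}_1\ }\Upsilon FS_1\amalg FS_2,
\]
with the evident insertions of $S_1$ and $S_2$.
\end{theorem}
\begin{proof}
Let $\Upsilon M$ be the MV-algebra presented by one generator $\upsilon(a)$ for each $a\in M$, subject to the relations \eqref{eq:axioms} with $\upsilon$ in place of $s$. By Lemma \ref{l:equations}, $\upsilon$ is a state and is universal.

A morphism from $\mathrm{in}_1\upsilon$ to a state $s\colon M\to N$ amounts to homomorphisms $h_1\colon FS_1\to M$, $k\colon\Upsilon FS_1\to N$, and $l\colon FS_2\to N$ with $k\upsilon=sh_1$. For each $h_1$ there is exactly one such $k$, because $sh_1$ is a state. So these morphisms correspond, by restriction, to pairs of functions $S_1\to M$ and $S_2\to N$.
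\end{proof}

The algebra $\Upsilon FS_1$ is not covered by Theorem \ref{t:main}, but it is covered by its proof, with Schauder hats in place of atoms. For free algebras, the next result is an algebraic counterpart of Flaminio's completeness theorem for the logic FP(\L,\L) \cite{Flaminio21}. Property \ref{B2} of Schauder bases is well known; compare \cite[Section 5]{CabrerMundici}.

\begin{corollary}\label{c:fp}
If $M$ is a finitely presented or a free MV-algebra, then $e_M$ is its universal state, and $\Upsilon M$ is semisimple.
\end{corollary}
\begin{proof}
It suffices to establish the conclusion of Lemma \ref{l:atoms} for $a_1,\ldots,a_r\in M$. Suppose first that $M$ is finitely presented; we may assume it is non-trivial. We use the following facts from \cite[Chapters 2, 3, 5, and 6]{Mundici11}. The algebra $M$ is isomorphic to that of the continuous, piecewise affine functions $P\to[0,1]$ with integer coefficients on some rational polyhedron $P$. There is a regular triangulation of $P$ on whose simplices all the $a_k$ are affine. Let $v_1,\ldots,v_n$ be its vertices, and let $d_i$ be the least common denominator of the coordinates of $v_i$. Then $M$ contains the Schauder hat $b_i$, which is affine on each simplex, equals $1/d_i$ at $v_i$, and vanishes at the other vertices.

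Now $a_k=\sum_i d_ia_k(v_i)\,b_i$, and the coefficients $d_ia_k(v_i)$ are non-negative integers. This is \ref{B1}. Taking $\chi_i$ to be evaluation at $v_i$ gives \ref{B2}.

If $M=FI$, the $a_k$ lie in $FJ$ for some finite $J\subseteq I$. Choose $b_i$ and $\chi_i$ for the finitely presented algebra $FJ$, and compose each $\chi_i$ with a retraction $FI\to FJ$.
\end{proof}

\section{Further research}
Semisimplicity of $M$ does not imply that of $\Upsilon M$. As noted in \cite[Remark 5.1]{KM}, this follows from an example of Bernau \cite{Bernau}, who also gave an order-theoretic criterion for the $\ell$-group freely generated by a partially ordered group to be Archimedean. Conditions \ref{B1} and \ref{B2} are sufficient for $\Upsilon M$ to be semisimple, but they are not necessary. The algebra $[0,1]$ fails them, since it has only one homomorphism to $[0,1]$ and contains incommensurable elements. Yet every state of a chain is a homomorphism, so $\Upsilon[0,1]\cong[0,1]$. It would be of interest to have a structural description of all the MV-algebras whose universal state has semisimple codomain.

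\end{document}
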